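\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of a pinned bound for $A(A+a)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murphy, Roche-Newton and Shkredov proved that every finite set $A\subset\mathbb R$ has an element $a$ with $|A(A+a)|\gtrsim |A|^{\frac32+\frac1{186}}$, and Bloom raised the exponent to $\frac32+\frac1{152}-\epsilon$. We give a short proof of the stronger bound
$$\max_{a\in A}|A(A+a)|\gtrsim |A|^{\frac32+\frac1{114}}.$$
It uses only H\"older's inequality and the Szemer\'edi--Trotter bound for collinear triples in a grid.
\end{abstract}

\maketitle

\section{Introduction}

We write $X\ll Y$, or $Y\gg X$, when $X\le CY$ for an absolute constant $C$. The symbol $\gtrsim$ also allows the loss of a fixed power of $\log|A|$. Logarithms are taken to base $2$.

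One form of the sum-product phenomenon is that a set built from a finite $A\subset\mathbb R$ with both addition and multiplication must be much larger than $A$. This paper concerns the pinned expander
$$A(A+a):=\{x(y+a):x,y\in A\},\qquad a\in A.$$
Murphy, Roche-Newton and Shkredov \cite[Theorem 2.9]{MRNS} deduced from the Szemer\'edi--Trotter Theorem that one of these sets has size $\gg|A|^{3/2}$. In \cite[Theorem 1]{MRNS2} they passed this threshold, showing that
\begin{equation}\label{old}
\max_{a\in A}|A(A+a)|\gtrsim |A|^{\frac32+\frac1{186}}.
\end{equation}
The best exponent we have found in the literature is $\frac32+\frac1{152}-\epsilon$, due to Bloom \cite{Bl}.

The difficult case is that of large multiplicative energy. There, the proof of \eqref{old} pigeonholes to a subset of $A$ for which the parameter $d_*$ of Konyagin and Shkredov \cite{KS} is small, selects a good dilate of that subset, and applies Shkredov's additive energy bound with exponent $32/13$ \cite{Sh}. This last bound was proved by the eigenvalue method and later reproved combinatorially by Olmezov \cite{Ol}. Bloom's result rests on a sharper energy bound of the same kind.

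The proof given here needs no structured subset, no dyadic pigeonholing and no additive energy theorem. A single double count takes their place, and it also gives a better exponent.

\begin{theorem}\label{thm:main}
Every finite set $A\subset\mathbb R$ with $|A|\ge2$ has an element $a$ for which
$$|A(A+a)|\gg\frac{|A|^{\frac32+\frac1{114}}}{\log^{29/57}|A|}.$$
\end{theorem}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Let $L=\max_{a\in A}|A(A+a)|$, and write the multiplicative energy of $A$ as $|A|^3/K$. Following \cite{MRNS2}, we play off two bounds against each other:
$$L\gtrsim K^{1/2}|A|^{3/2}\qquad\text{and}\qquad L\gtrsim K^{-8/3}|A|^{14/9}.$$
The first is the easy half of \cite{MRNS2}, and we repeat its short proof.

For the second, we let an element $t\in A$ serve once as a shift and once as a multiplier. Each coincidence $a(b+t)=a'(b'+t)$ in $A(A+t)$ gives a representation
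$$t(a-a')=a'b'-ab.$$
So if $L$ is small, the numbers $t(a-a')$ have many representations on average. For every $c\in A$, the same numbers are also differences of elements of $A(A+c)$, since
$$t(a-a')=t(a+c)-t(a'+c).$$
The Szemer\'edi--Trotter Theorem limits how many representations the differences of a small set can have, and so $L$ cannot be too small.

This two-fold use of $t$ is the new point, and the surrounding ideas are borrowed. Viewing $a(b+t)$ as a sum of elements from two dilates of $A$ comes from \cite[Lemma 11]{MRNS2}. Our upper bound adapts the proof by Schoen and Shkredov \cite{SS} that $|A+A|\gtrsim|A|^{14/9}$ for convex sets. In the formulation of Rudnev and Stevens \cite{RS}, that method counts the collisions of the map $(a,a',c)\mapsto(a+c,a'+c)$ by a third moment. Our lower bound, by repeated use of Cauchy--Schwarz, is in the spirit of \cite{Ol} and \cite{Bl}.

\subsection{The structure of the rest of this paper}

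Section \ref{sec:prelim} fixes notation and derives the standard incidence estimates that we need. The two bounds for $L$ are proved in Sections \ref{sec:first} and \ref{sec:second}, and they are combined in Section \ref{sec:end}.

\section{Notation and preliminary results}\label{sec:prelim}

Until Section \ref{sec:end}, $A$ is a set of $n\ge2$ positive reals, and
$$L=\max_{c\in A}|A(A+c)|.$$
We use the representation functions of $AA$ and $A(A-A)$, namely
\begin{align*}
r(x)&=|\{u\in A: x\in uA\}|,\\
\sigma(d)&=|\{(u,a,a')\in A^3:u(a-a')=d\}|.
\end{align*}
Clearly $r(x)\le n$. The \textit{multiplicative energy} $E$ of $A$ counts the solutions in $A$ of $ab=a'b'$, or equivalently of $a/a'=b'/b$. Thus
$$E=\sum_{a,b\in A}r(ab).$$
We will use the Cauchy--Schwarz inequality in the following form: if a map on a finite set $T$ takes at most $M$ values, then at least $|T|^2/M$ ordered pairs of elements of $T$ have equal images.

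The only result quoted without proof is the Szemer\'edi--Trotter Theorem \cite{ST}.

\begin{theorem}\label{thm:ST}
Given $N$ points in $\mathbb R^2$ and an integer $k\ge2$, the number of lines containing at least $k$ of the points is $O(N^2/k^3+N/k)$.
\end{theorem}

It enters only through the familiar bound for collinear triples; compare \cite[Corollary 8.8]{TV}.

\begin{lemma}\label{lem:triples}
Let $X,Y\subset\mathbb R$ be finite with $2\le|X|\le|Y|$, and put $i(\ell)=|\ell\cap(X\times Y)|$. Then
$$\sum_{\ell}i(\ell)^3\ll|X|^2|Y|^2\log|X|,$$
where the sum is over the non-vertical lines $\ell$ with $i(\ell)\ge2$.
\end{lemma}

\begin{proof}
Let $N=|X||Y|$. A non-vertical line has $i(\ell)\le|X|$, and for $k\le|X|$ we have $N/k\le N^2/k^3$. By Theorem \ref{thm:ST}, the sum is $\ll\sum_{k=2}^{|X|}k^2\cdot N^2/k^3\ll N^2\log|X|$.
\end{proof}

The next two estimates are also standard.

\begin{lemma}\label{lem:sigma}
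We have
\begin{equation}\label{cube}
\sum_d\sigma(d)^3\ll n^6\log n,
\end{equation}
and, for every finite $S\subset\mathbb R$ with $|S|\ge n$,
\begin{equation}\label{pairs}
\sum_{s,s'\in S}\sigma(s-s')\ll n^2|S|^{3/2}\log^{1/2}n.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{cube}, use the grid $A^{-1}\times A$, and let $\ell_{d,a'}$ be the line $y=dx+a'$. The equation $u(a-a')=d$ says that $(u^{-1},a)\in\ell_{d,a'}$, so $\sigma(d)=\sum_{a'\in A}i(\ell_{d,a'})$. As $\sum_d\sigma(d)=n^3$, at most $n^3$ of these lines have $i(\ell_{d,a'})=1$. H\"older's inequality and Lemma \ref{lem:triples} give
$$\sum_d\sigma(d)^3\le n^2\sum_d\sum_{a'\in A}i(\ell_{d,a'})^3\ll n^2(n^3+n^4\log n).$$

For \eqref{pairs}, use the grid $A\times S$, and let $\ell$ range over the lines with slope in $A$. The equation $s-s'=u(a-a')$ says that $(a,s)$ and $(a',s')$ lie on a common line of slope $u$, so the left side of \eqref{pairs} equals $\sum_\ell i(\ell)^2$. Each point lies on $n$ of the lines, so $\sum_\ell i(\ell)=n^2|S|$. Together with Lemma \ref{lem:triples}, this gives $\sum_\ell i(\ell)^3\ll n^2|S|^2\log n$. Now apply the inequality $(\sum_\ell i(\ell)^2)^2\le\sum_\ell i(\ell)\cdot\sum_\ell i(\ell)^3$.
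\end{proof}

\section{A bound for sets with small multiplicative energy}\label{sec:first}

The following lemma and its proof are due to Murphy, Roche-Newton and Shkredov \cite[Lemma 8 and Corollary 9]{MRNS2}.

\begin{lemma}\label{lem:small}
We have $n^6\ll EL^2\log n$.
\end{lemma}

\begin{proof}
The map $(a,b,c)\mapsto(c,a(b+c))$ takes at most $nL$ values on $A^3$. Hence the equation
$$\frac a{a'}=\frac{b'+c}{b+c}$$
has at least $n^5/L$ solutions in $A$. Let $\nu(x)$ count the triples $(b,b',c)\in A^3$ with $b'+c=x(b+c)$. Grouping the solutions by $x=a/a'$ and applying Cauchy--Schwarz, we get
$$\frac{n^{10}}{L^2}\le E\sum_x\nu(x)^2.$$
If $(b_1,b_1',c_1)$ and $(b_2,b_2',c_2)$ give the same $x$, then the points $(-c_1,-c_2)$, $(b_1,b_2)$ and $(b_1',b_2')$ are collinear. The first two have different first coordinates, because the elements of $A$ are positive. Lemma \ref{lem:triples} with $X=Y=A\cup(-A)$ therefore gives $\sum_x\nu(x)^2\ll n^4\log n$, and the result follows.
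\end{proof}

\section{A bound for sets with large multiplicative energy}\label{sec:second}

\begin{lemma}\label{lem:large}
We have $E^{12}\ll n^{29}L^{9/2}\log^{5/2}n$.
\end{lemma}

\begin{proof}
We estimate from both sides the sum
$$W=\sum_{t,a,a'\in A}r(ta)\,r(ta')\,\sigma\big(t(a-a')\big).$$

\smallskip
\noindent\textit{Lower bound: $t$ as a shift.} Let
$$T=\{(t,w,a,b,u)\in A^5: ta\in uA,\ ab\in wA\}.$$
By Cauchy--Schwarz,
$$|T|=\sum_{a\in A}\Big(\sum_{b\in A}r(ab)\Big)^2\ge\frac{E^2}n.$$
The map $(t,w,a,b,u)\mapsto(t,w,a(b+t))$ takes at most $n^2L$ values. So there are at least $E^4/(n^4L)$ pairs $(t,w,a,b,u),(t,w,a',b',u')\in T$ with $a(b+t)=a'(b'+t)$, that is, with
$$t(a-a')=w\Big(\frac{a'b'}w-\frac{ab}w\Big).$$
Both fractions belong to $A$. Once $t,a,a'$ are fixed, there are thus at most $\sigma(t(a-a'))$ choices for $(w,b,b')$, and there are $r(ta)r(ta')$ choices for $(u,u')$. Hence
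\begin{equation}\label{lower}
W\ge\frac{E^4}{n^4L}.
\end{equation}

\smallskip
\noindent\textit{Upper bound: $t$ as a multiplier.} Let
\begin{align*}
\Omega&=\{(c,u,v,t,a,a')\in A^6:ta\in uA,\ ta'\in vA\},\\
P&=\{(c,u,v,s,s'):c,u,v\in A,\ s,s'\in A(A+c)\},
\end{align*}
and map $\Omega$ to $P$ by
$$(c,u,v,t,a,a')\mapsto\big(c,u,v,\,t(a+c),\,t(a'+c)\big).$$
For $p=(c,u,v,s,s')\in P$, let $m(p)$ be the number of preimages of $p$, and put $f(p)=\sigma(s-s')$. Every preimage satisfies $t(a-a')=s-s'$, so $\sum_p m(p)f(p)=nW$. H\"older's inequality gives
\begin{equation}\label{holder}
(nW)^3\le\Big(\sum_{p\in P}f(p)\Big)\Big(\sum_{p\in P}m(p)f(p)^2\Big)\Big(\sum_{p\in P}m(p)^2\Big).
\end{equation}

For the first factor, note that $n\le|A(A+c)|\le L$. Applying \eqref{pairs} for each of the $n^3$ triples $(c,u,v)$, we obtain
$$\sum_p f(p)\ll n^5L^{3/2}\log^{1/2}n.$$

For the second factor, there are at most $n^3$ choices of $(c,u,v)$ for each $(t,a,a')$, so
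$$\sum_p m(p)f(p)^2\le n^3\sum_{t,a,a'\in A}\sigma\big(t(a-a')\big)^2=n^3\sum_d\sigma(d)^3.$$

The third factor counts the pairs $(c,u,v,t_1,a_1,a_1')$, $(c,u,v,t_2,a_2,a_2')$ in $\Omega$ with the same image. Such a pair satisfies
$$c(t_2-t_1)=t_1a_1-t_2a_2=t_1a_1'-t_2a_2'.$$
Call this common value $d$. By the definition of $\Omega$, the three triples
$$(c,t_2,t_1),\qquad\Big(u,\frac{t_1a_1}u,\frac{t_2a_2}u\Big),\qquad\Big(v,\frac{t_1a_1'}v,\frac{t_2a_2'}v\Big)$$
lie in $A^3$, and each of them is counted by $\sigma(d)$. Together they determine the pair. Therefore
$$\sum_p m(p)^2\le\sum_d\sigma(d)^3.$$

Inserting these three bounds into \eqref{holder} and using \eqref{cube} and \eqref{lower}, we conclude that
$$\frac{E^{12}}{n^9L^3}\le(nW)^3\ll n^5L^{3/2}\log^{1/2}n\cdot n^3\cdot(n^6\log n)^2=n^{20}L^{3/2}\log^{5/2}n,$$
which is the stated inequality.
\end{proof}

With $E=n^3/K$, Lemma \ref{lem:large} reads $L\gtrsim K^{-8/3}n^{14/9}$. Its counterpart \cite[Lemma 14]{MRNS2} gives the smaller bound $K^{-40/13}n^{20/13}$, but does so for every non-zero shift. Lemma \ref{lem:large} concerns only the best shift in $A$, which is all that Theorem \ref{thm:main} requires.

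\section{Proof of Theorem \ref{thm:main}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By adjusting the implied constant we may suppose that $|A|\ge4$. Since $(-A)(-A-a)=A(A+a)$, we may also suppose that at least $(|A|-1)/2$ elements of $A$ are positive. Discarding the other elements costs only a constant factor, so it suffices to treat a set of $n\ge2$ positive reals.

Raise the inequality of Lemma \ref{lem:small} to the twelfth power and apply Lemma \ref{lem:large}:
$$n^{72}\ll E^{12}L^{24}\log^{12}n\ll n^{29}L^{57/2}\log^{29/2}n.$$
Thus $L\gg n^{86/57}\log^{-29/57}n$, and $\frac{86}{57}=\frac32+\frac1{114}$.
\end{proof}

As with \eqref{old}, the bound holds for at least half of the elements $a\in A$, with a smaller implied constant. To see this, apply Theorem \ref{thm:main} to the set of $\lceil|A|/2\rceil$ elements $a$ for which $|A(A+a)|$ is smallest.

\end{document}
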